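\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Paragraph}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\Topic}[1]{\smallskip\noindent\emph{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NP}{\textsc{NP}}
\newcommand{\vass}{\mathcal{A}}
\newcommand{\Gain}{\mathsf{Gain}}
\newcommand{\Vals}{\mathsf{Vals}}
\newcommand{\Len}{\mathsf{Len}}
\newcommand{\Sum}{\mathsf{Sum}}
\newcommand{\Ex}{\mathsf{Ex}}
\DeclareMathOperator{\sgn}{sgn}

\title{Succinct Witnesses for the Long-Run Average Behavior\\ of Integer-Valued VASS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

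\begin{abstract}
In an integer-valued vector addition system with states (VASS), the transitions of a finite graph add fixed vectors to a tuple of integer counters.
Each state charges a linear combination of the counters, and the value of a computation is its long-run average charge.
Chatterjee, Henzinger and Otop proved that it is NP-complete to decide whether some lasso-shaped computation has
(a)~a value below $+\infty$, or
(b)~a value at most a given threshold.
Their upper bound rests on a normal form for cycles and on integer quadratic programming.
We give a short proof that needs neither.
It replaces any suitable lasso by one with a description of polynomial size, which can simply be evaluated.
The only tools are Euler tours, Lagrange multipliers, and the size bound for solutions of linear inequalities.
\end{abstract}

\section{Introduction}

\Topic{Vector addition systems with states (VASS).}
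A VASS is a finite automaton whose transitions add constants to counters.
We consider integer-valued VASS, in which the counters may become negative, so that every path can be executed.

\Topic{Long-run average property.}
A cost function charges every configuration a linear combination of its counters, with coefficients that depend on the state.
A computation is evaluated by the limit inferior of its average cost.
The counters may grow linearly along a path, and so the total cost may grow quadratically.
In particular, it depends on the order of the transitions and not only on their multiplicities.

\Topic{Previous results.}
This model is due to Chatterjee, Henzinger and Otop~\cite{CHO19}.
Their central theorem concerns regular (that is, ultimately periodic) computations of integer-valued VASS: deciding whether one of them has a value below $+\infty$, or a value at most a given threshold, is \NP-complete.
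The hard part is the upper bound for thresholds.
Their proof rearranges a cycle into a \emph{template} with possibly exponentially many simple cycles, and classifies templates as positive, negative or linear.
It then shortens templates by iterated support reduction and eliminates a quadratic equation one variable at a time.
Finally, it invokes the theorem that integer quadratic programming is in \NP~\cite{DDM17}.
We know of no other proof.

\Topic{Our contributions.}
We prove the same theorem, with the dimension part of the input and all numbers in binary.
The certificate is the lasso itself, written with binary exponents.
Two observations show that a short certificate exists.
\begin{enumerate}
\item One application of Lagrange multipliers shrinks the multiplicities of a cycle, while preserving the sign of any one linear form that we choose (Lemma~\ref{l:shrink}).
\item The order of the transitions can be understood from the cycles of length less than twice the number of states.
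If these commute, a telescoping sum makes the cost linear in the multiplicities (Lemma~\ref{l:linear}).
If two of them, $a$ and $b$, do not, then a cycle of the form $c^na^{2n}b^{2n}c^n$ meets every threshold (Lemma~\ref{l:pump}).
\end{enumerate}
We never rearrange the given cycle, and we use no result on quadratic programming.

\Topic{Related works.}
From~\cite{CHO19} we take the summaries $\Gain$, $\Vals$ and $\Sum$ of a path and the criterion of Lemma~\ref{l:criterion}, which we reprove.
That paper also has the insights that the quadratic part of the cost either can be made negative or degenerates to a linear one, and that the zeros of a non-negative quadratic form obey linear equations.
Our hardness proof is their reduction with one gadget removed.

The triples $(\Gain,\Vals,\Sum)$ multiply like matrices of a Heisenberg group.
Passing to logarithms, as in~\eqref{eq:log} below, and separating commuting from non-commuting generators are ideas of Ko, Niskanen and Potapov~\cite{KNP18} and of Colcombet, Ouaknine, Semukhin and Worrell~\cite{COSW19}, who study products that no automaton constrains.
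Bodart~\cite{Bod25} decides membership for products read along an automaton in the three-dimensional Heisenberg group, also by working with cycles at a base state.
Obtaining small minimizers from first-order conditions is the idea behind Vavasis's theorem that quadratic programming is in \NP~\cite{Vav90}.
Writing a flow as a compressed path (Lemma~\ref{l:euler}) is standard; see~\cite[Proposition~9]{ZJY26} for a recent result of this kind on integer-valued VASS.
The sequel~\cite{CHO20} of~\cite{CHO19} treats a different problem, with a separate average for each counter.

\section{Preliminaries}

\subsection{Vector addition systems with states (VASS)}

An \emph{integer-valued VASS} of dimension $k$ is a triple $\vass=\langle Q,Q_0,\delta\rangle$, with a finite set of states $Q$, initial states $Q_0\subseteq Q$, and a finite set of transitions $\delta\subseteq Q\times Q\times\Z^k$.
The transition $(s,t,y)$ leads from $s$ to $t$ and adds $y$ to the counters.

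\Paragraph{Paths and cycles.}
A \emph{path} is a sequence of transitions, each starting where the previous one ends.
A \emph{cycle} is a non-empty finite path that ends in its first state.
A path is \emph{simple} if it repeats no state, and a cycle is \emph{simple} if it repeats no state before its end.

\Paragraph{Regular computations.}
Executing an infinite path from an initial state, with all counters $0$, yields a \emph{computation}, which is a sequence $\pi[0],\pi[1],\ldots$ of configurations in $Q\times\Z^k$.
A \emph{lasso} is a pair $(\alpha,\beta)$ of a finite path and a cycle such that $\alpha\beta^\omega$ is a path from an initial state.
The computations defined by lassos are called \emph{regular}.

\subsection{Decision problems}

A \emph{cost function} has the form $f(s,z)=l(s)\cdot z$ for a labeling $l\colon Q\to\N^k$.
The \emph{value} of a computation $\pi$ is
\[
\liminf_{n\to\infty}\frac1n\sum_{i=0}^{n-1}f(\pi[i]).
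\]

\begin{definition}
Given $\vass$ and $f$, the \textbf{regular finite-value} problem asks for a regular computation of value less than $+\infty$.
Given also $\lambda\in\Q$, the \textbf{regular average-value} problem asks for a regular computation of value at most $\lambda$.
All numbers are written in binary.
\end{definition}

\begin{example}\label{ex:one}
We borrow the running example of~\cite{CHO19}.
Its states are $q$ (initial), $r$ and $r'$, labeled by $(1,1)$, $(4,0)$ and $(0,1)$.
Its transitions are
\[
e_1=(q,r,(1,0)),\quad e_2=(r,q,(0,-1)),\quad e_3=(q,r',(0,3)),\quad e_4=(r',q,(-2,0)).
\]
In round $i\geq0$ of $(e_1e_2e_3e_4)^\omega$ the costs are $i$, $4-4i$, $i$ and $2i+2$.
The averages taken after the first, second, third and fourth step of a round tend to $7/4$, $3/4$, $1$ and $3/2$.
Hence the value is $3/4$, and it cannot be read off at the ends of the rounds.\footnote{The value $3/2$ given in~\cite{CHO19} is the limit at the ends of the rounds. The theorem is not affected.}
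\end{example}

\subsection{Small numbers and succinct paths}

A rational number, vector or linear form is \emph{small} if its bit size is polynomial in the size of the input.
An \emph{expression} is built from transitions by concatenation and by powers $(\cdot)^n$ with $n\in\N$ in binary.
A path is \emph{succinct} if an expression of polynomial size denotes it, and a lasso is succinct if both of its components are.
The polynomials may vary between statements, but they never depend on the input or on the lasso being shortened.
We use two facts.
\begin{description}
\item[(F1)] For any rational linear forms $\ell_1,\ldots,\ell_m$ on $\R^d$ and any $z\in\R^d$, there is $x\in\Z^d$, of size polynomial in the total size of the forms, with $\sgn\ell_i(x)=\sgn\ell_i(z)$ for all $i$.
\item[(F2)] A polynomial of degree $1$ or $2$ with small coefficients and a negative leading coefficient is negative at some small positive integer.
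\end{description}
For (F1), require $\ell_i\geq1$, $\ell_i=0$ or $\ell_i\leq-1$, according to the sign of $\ell_i(z)$.
A positive multiple of $z$ solves this system.
Every solvable system of rational linear inequalities has a rational solution of polynomial size~\cite[Chapter~10]{Sch86}, and we clear its denominators.
For (F2), if $\sum_{i\le d} c_in^i$ has leading coefficient $c_d<0$, take the least integer $n>\sum_i|c_i|/|c_d|$.

\section{General cost functions and integer-valued VASS}

We prove the following theorem of~\cite{CHO19}.

\begin{theorem}\label{th:main}
For integer-valued VASS with arbitrary cost functions, both the regular finite-value problem and the regular average-value problem are \NP-complete.
\end{theorem}

Section~\ref{s:finite} places the first problem in \NP, Section~\ref{s:average} does so for the second, and Section~\ref{s:hard} shows hardness.
Fix an input $\vass,f,\lambda$, with $\lambda=0$ for the first problem.

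\subsection{The finite-value problem}\label{s:finite}

\Paragraph{Summaries of paths.}
For a finite path $\rho$, let $\bar\rho\in\N^\delta$ count the occurrences of each transition.
We omit the bar in arguments of linear and bilinear maps.
Define linear maps on $\R^\delta$ by their values on a transition $e=(s,t,y)$:
\[
\Gain(e)=y,\qquad \Vals(e)=l(s),\qquad \Len(e)=1.
\]
Let $B(x,x')=\Gain(x)\cdot\Vals(x')$.
This bilinear form need not be symmetric.
When a path $e_1\cdots e_m$ is executed from zero counters, its first $m$ configurations cost
$\Sum(e_1\cdots e_m)=\sum_{i<j}B(e_i,e_j)$ in total.
Therefore
\begin{equation}\label{eq:sum}
\Sum(\rho\sigma)=\Sum(\rho)+\Sum(\sigma)+B(\rho,\sigma),\qquad
\Sum(\rho^n)=n\,\Sum(\rho)+\tbinom n2B(\rho,\rho).
\end{equation}
A cycle $\beta$ is \emph{balanced} if $B(\beta,\beta)=0$.
The \emph{excess} of a lasso is
\[
\Ex(\alpha,\beta)=\Sum(\beta)+B(\alpha,\beta)-\lambda\,\Len(\beta).
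\]
A lasso $(\alpha,\beta)$ is a \emph{witness} if either $B(\beta,\beta)<0$, or $\beta$ is balanced and $\Ex(\alpha,\beta)\leq0$.

\begin{lemma}\label{l:criterion}
(1)~The computation of a lasso $(\alpha,\beta)$ has value less than $+\infty$ if and only if $B(\beta,\beta)\leq0$.
(2)~A regular computation has value at most $\lambda$ if and only if some witness defines it.
\end{lemma}
\begin{proof}
By~\eqref{eq:sum}, we have
$\Sum(\alpha\beta^n)=\Sum(\alpha)+n\big(\Sum(\beta)+B(\alpha,\beta)\big)+\binom n2B(\beta,\beta)$.
So the average cost of $\alpha\beta^n$ tends to $-\infty$, to $\lambda+\Ex(\alpha,\beta)/\Len(\beta)$, or to $+\infty$, according to whether $B(\beta,\beta)$ is negative, zero or positive.
Every factorization $\beta=\beta'\beta''$ gives a rotated lasso $(\alpha\beta',\beta''\beta')$, with the same computation and the same multiplicities in its cycle.
Every long prefix of $\alpha\beta^\omega$ has the form $\alpha\beta'(\beta''\beta')^n$.
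Hence the value is the least of the limits for these finitely many lassos, and both claims follow.
\end{proof}

\Paragraph{Checking a succinct lasso.}
An expression of size $m$ denotes a word of length at most $2^m$.
Working bottom-up with~\eqref{eq:sum}, we can check in polynomial time that it denotes a path $\rho$, and compute the end states of $\rho$, the vector $\bar\rho$ and $\Sum(\rho)$.
Thus these quantities are small for succinct paths, and the conditions of Lemma~\ref{l:criterion} can be tested in polynomial time on succinct lassos.
It remains to show that succinct lassos suffice.

\Paragraph{Loops and flows.}
Until the end of Section~\ref{s:average}, let $(\alpha,\beta)$ be a lasso with $B(\beta,\beta)\leq0$.
Let $q$ be the first state of $\beta$, and let $T$ be the set of its transitions, which is strongly connected.
A \emph{loop} is a possibly empty path in $T$ from $q$ to $q$.
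A \emph{flow} is a non-negative vector in $\R^\delta$, with support in $T$, that satisfies the \emph{conservation equations}: inflow equals outflow at every state.
A flow is \emph{full} if its support is all of $T$.

\begin{lemma}\label{l:euler}
Every small full integer flow $x$ equals $\bar\sigma$ for a succinct loop $\sigma$.
\end{lemma}
\begin{proof}
Repeatedly subtract the largest possible multiple of a simple cycle in the support.
Each step shrinks the support, so $x=\sum_{i=1}^{m}n_i\bar\gamma_i$ with $m\leq|T|$, simple cycles $\gamma_i$, and small $n_i\geq1$.
The flow $\sum_i\bar\gamma_i$ is full.
By Euler's theorem it is the vector of a loop, whose length is at most $|T||Q|$.
For each $i$, insert $\gamma_i^{n_i-1}$ at a point where this loop visits the first state of $\gamma_i$.
\end{proof}

\begin{lemma}[Shrinking]\label{l:shrink}
One of the following holds.
\begin{itemize}
\item[(a)] Some succinct loop $\sigma$ has $B(\sigma,\sigma)<0$.
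\item[(b)] The cycle $\beta$ is balanced, and for every small linear form $\ell$ on $\R^\delta$ there is a succinct balanced loop $\beta_\ell$ that uses every transition of $T$ and satisfies $\sgn\ell(\beta_\ell)=\sgn\ell(\beta)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\mu$ be the minimum of $B(z,z)$ on the compact set of flows $z$ with $\Len(z)=1$.
This set contains $\bar\beta/\Len(\beta)$, so $\mu\leq0$.
Choose a minimizer $z$.
If $\mu=0$, then $\beta$ is balanced, and we choose $z=\bar\beta/\Len(\beta)$.

Let $I$ be the support of $z$.
Then $z$ is a local minimum among the vectors supported in $I$ that satisfy conservation and $\Len=1$.
These constraints are linear equations, so there are Lagrange multipliers $\nu$ and $p=(p_s)_{s\in Q}$ with
\begin{equation}\label{eq:lagrange}
B(z,e)+B(e,z)=\nu+p_t-p_s\qquad\text{for every transition $e\in I$ from $s$ to $t$.}
\end{equation}
Multiply~\eqref{eq:lagrange} by $z[e]$ and sum over $I$.
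The terms in $p$ cancel by conservation, which leaves $2B(z,z)=\nu\,\Len(z)$.
Hence $\nu=2\mu$.

Conservation and~\eqref{eq:lagrange} are homogeneous linear equations in $(z,\nu,p)$ with small coefficients.
Given $\ell$, (F1) yields a small integer solution $(x,\nu',p')$ in which each $x[e]$, $\nu'$ and $\ell(x)$ have the signs of $z[e]$, $\nu$ and $\ell(z)$, respectively.
So $x$ is a flow with support $I$, and the same summation gives $2B(x,x)=\nu'\Len(x)$.
Thus $B(x,x)$ has the sign of $\mu$.

If $\mu=0$, then $x$ is full, and Lemma~\ref{l:euler} gives~(b).
If $\mu<0$, take the flow $x$ obtained for $\ell=0$.
By (F1) applied to $\bar\beta$, there is a small full integer flow $y$.
The polynomial $B(nx+y,nx+y)$ in $n$ has leading coefficient $B(x,x)<0$, so by (F2) it is negative for a small $n\geq1$.
Lemma~\ref{l:euler} for the full flow $nx+y$ gives~(a).
\end{proof}

In either case we obtain a succinct cycle $\sigma$ at $q$ with $B(\sigma,\sigma)\leq0$, and a simple path leads from an initial state to $q$.
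Guessing and checking such a lasso yields the following.

\begin{lemma}\label{l:finite}
The regular finite-value problem is in \NP.
\end{lemma}

\subsection{The regular average-value problem}\label{s:average}

To isolate the effect of the order of transitions, put
\[
[x,x']=\tfrac12\big(B(x,x')-B(x',x)\big),\qquad L(\rho)=\Sum(\rho)-\tfrac12B(\rho,\rho).
\]
The bracket is bilinear and antisymmetric, and $L$ agrees with $\Sum$ on balanced cycles.
The identities~\eqref{eq:sum} become
\begin{equation}\label{eq:log}
L(\rho\sigma)=L(\rho)+L(\sigma)+[\rho,\sigma],\qquad L(\rho^n)=nL(\rho).
\end{equation}
Call a loop \emph{short} if it has fewer than $2|Q|$ transitions.
Call $T$ \emph{commutative} if $[a,b]=0$ for all short loops $a,b$.

\Paragraph{The plan of the proof.}
If $T$ is commutative, the excess is linear on balanced loops, and Lemma~\ref{l:shrink} preserves its sign.
If it is not, we make the excess negative by pumping.
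The prefix $\alpha$ is handled last.

\subsubsection{The commutative case}

\begin{lemma}\label{l:linear}
If $T$ is commutative, there is a small linear form $h$ with $L(\sigma)=h(\sigma)$ for every loop $\sigma$.
\end{lemma}
\begin{proof}
For each state $s$ on $\beta$, fix a simple path $w_s$ in $T$ from $s$ to $q$; note that $w_q$ is empty.
For $e\in T$ from $s$ to $t$, define
\[
\hat e=\bar e+\bar w_t-\bar w_s,\qquad h(e)=L(ew_t)-L(w_s)-[w_s,\hat e].
\]
Put $h(e)=0$ outside $T$ and extend $h$ linearly.
This form is small.
If $u$ is a simple path in $T$ from $q$ to $s$, then $\hat e$ is the difference of the vectors of the short loops $uew_t$ and $uw_s$.
Hence $[\hat d,\hat e]=0$ for all $d,e\in T$.

Now let $\rho e$ be any path in $T$ starting in $q$, where $e$ leads from $s$ to $t$.
Summing $\hat d$ over the steps $d$ of $\rho$ gives $\bar\rho+\bar w_s$, and so $[\rho,\hat e]=-[w_s,\hat e]$.
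By~\eqref{eq:log},
\[
L(\rho ew_t)-L(\rho w_s)=L(ew_t)-L(w_s)+[\rho,\hat e]=h(e).
\]
Add these equations over the non-empty prefixes $\rho e$ of a loop $\sigma$.
The left side telescopes to $L(\sigma)$, and the right side is $h(\sigma)$.
\end{proof}

\subsubsection{The non-commutative case}

\begin{example}
In Example~\ref{ex:one}, let $a=e_1e_2$ and $b=e_3e_4$.
Then $B(a,a)=B(b,b)=4$, $B(a,b)=-1$ and $B(b,a)=-7$.
So a loop is balanced exactly when it uses $a$ and $b$ equally often.
As $L(a)=2$, $L(b)=1$ and $[b,a]=-3$, the loop $b^na^n$ of length $4n$ has total cost $3n-3n^2$.
It meets any threshold once $n$ is large.
In general, a third loop $c$ is needed to restore the balance.
\end{example}

\begin{lemma}\label{l:pump}
Let $(\alpha_0,\sigma)$ be a succinct lasso, where $\sigma$ is a balanced loop that uses every transition of $T$.
If $T$ is not commutative, there is a succinct witness.
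\end{lemma}
\begin{proof}
By antisymmetry, there are short loops $a,b$ with $[a,b]<0$.
For $m=4|Q|$, the vector $m\bar\sigma-\bar a-\bar b$ is a small full integer flow.
By Lemma~\ref{l:euler}, it equals $\bar c$ for a succinct loop $c$.
For $n\geq1$, let
\[
\sigma_n=c^n\,a^{2n}\,b^{2n}\,c^n .
\]
Its vector is $2nm\,\bar\sigma$, so it is balanced.
When we expand $L(\sigma_n)$ by~\eqref{eq:log}, the brackets involving $c$ cancel, because $c^n$ stands on both sides.
Therefore
\[
\Ex(\alpha_0,\sigma_n)=4[a,b]\,n^2+2\big(L(a)+L(b)+L(c)+mB(\alpha_0,\sigma)-m\lambda\,\Len(\sigma)\big)\,n .
\]
By (F2), this is negative for a small $n$, and then $(\alpha_0,\sigma_n)$ is a succinct witness.
\end{proof}

\subsubsection{Summary}

\begin{lemma}\label{l:succinct}
If there is a witness, there is a succinct one.
Consequently, the regular average-value problem is in \NP.
\end{lemma}
\begin{proof}
Let $(\alpha,\beta)$ be a witness.
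Erase simple cycles from $\alpha$, one at a time, until a simple path $\alpha_0$ remains.
Then $\bar\alpha$ is the sum of $\bar\alpha_0$ and the vectors of the erased cycles.
In case~(a) of Lemma~\ref{l:shrink}, the lasso $(\alpha_0,\sigma)$ is a succinct witness.
So assume case~(b); then $\Ex(\alpha,\beta)\leq0$.

\Topic{Case 1: some erased cycle $\gamma$ has $B(\gamma,\beta)<0$.}
The first state of $\gamma$ lies on $\alpha$.
Take simple paths $\alpha_1$ from an initial state to this state, and $\alpha_2$ from it to $q$.
For $\ell=B(\gamma,\cdot)$ we have $B(\gamma,\beta_\ell)<0$ and
\[
\Ex(\alpha_1\gamma^n\alpha_2,\beta_\ell)=\Ex(\alpha_1\alpha_2,\beta_\ell)+nB(\gamma,\beta_\ell).
\]
By (F2), a small $n$ makes this negative, which gives a succinct witness.

\Topic{Case 2: $T$ is not commutative.}
Apply Lemma~\ref{l:pump} to $(\alpha_0,\beta_\ell)$ with $\ell=0$.

\Topic{Case 3: neither of the above.}
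Since Case~1 fails, $\Ex(\alpha_0,\beta)\leq\Ex(\alpha,\beta)\leq0$.
Take $h$ from Lemma~\ref{l:linear}, and let
\[
\ell=h+B(\alpha_0,\cdot)-\lambda\,\Len .
\]
This form is small, and $\ell(\sigma)=\Ex(\alpha_0,\sigma)$ for every balanced loop $\sigma$.
Hence $\Ex(\alpha_0,\beta_\ell)$ has the sign of $\Ex(\alpha_0,\beta)$, and $(\alpha_0,\beta_\ell)$ is a succinct witness.

\smallskip
By Lemma~\ref{l:criterion}, the problem is decided by guessing a succinct lasso and checking that it is a witness.
\end{proof}

\subsection{Hardness}\label{s:hard}

\begin{lemma}\label{l:hard}
The regular finite-value problem and the regular average-value problem with threshold $0$ are \NP-hard.
\end{lemma}
\begin{proof}
Consider a 3-CNF formula with clauses $C_0,\ldots,C_{m-1}$.
Take two counters per variable, one for each of its literals.
The states, all initial, are the pairs $(j,r)$ in which $r$ is a literal of $C_j$.
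From $(j,r)$ there is a transition to every state $(j+1\bmod m,\,r')$, and it adds $1$ to counter $r$.
The cost in $(j,r)$ is the value of counter $\neg r$.

Given a satisfying assignment, cycle through one true literal of each clause.
Only counters of true literals change, and only counters of false literals are charged.
So this regular computation has value $0$.

Conversely, suppose that a lasso $(\alpha,\beta)$ has value less than $+\infty$.
Let $n_r$ be the number of steps of $\beta$ that leave a state with literal $r$.
By Lemma~\ref{l:criterion}, $\sum_r n_rn_{\neg r}=B(\beta,\beta)\leq0$.
Hence no two literals on $\beta$ are complementary.
Since $\beta$ passes through every clause, the formula is satisfiable.
\end{proof}

Lemmas~\ref{l:finite}, \ref{l:succinct} and~\ref{l:hard} together prove Theorem~\ref{th:main}.

\section{Conclusion}

Both regular long-run average problems for integer-valued VASS are certified by lassos with descriptions of polynomial size, and linear inequalities suffice to bound that size.
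The argument never uses the signs of the labels $l(s)$, so it also covers cost functions with negative coefficients.
It does rely on a single repeated cycle, and we do not address the question of~\cite{CHO19} about non-regular computations.

\end{document}
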